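# A SHORT PROOF OF THE SINGULAR NORMAL FORM FOR THE PAINLEVÉ EQUATION P1

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Costin and Costin proved that, near the poles of its solutions, the equation $y''=6y^2+x$ is analytically equivalent to $u''=6u^2$. We obtain the equivalence by solving one regular initial value problem on the interval $[0,1]$. No formal series and no linearization theorem are needed, and the domain of equivalence comes out larger. The same coordinates, together with one application of Gronwall's inequality on a straight segment, show that every solution of P1 is meromorphic in the plane.

## 1. INTRODUCTION

An ordinary differential equation has the Painlevé property if the movable singularities of its solutions are poles. The simplest of the six Painlevé equations is P1, $y''=6y^2+x$. Painlevé's argument [10] that P1 has this property was completed by Hukuhara [9], Hinkkanen and Laine [7] and Shimomura [11]; see also [6], [8], [12]. That argument bounds an approximate first integral along a path. Since this function is singular where $y=0$, the path must first be deformed so that $y$ stays away from zero. An outline is given in [5].

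Costin and Costin [3] found a structural explanation of the property: where $y$ is large and $y'^2$ is close to $4y^3$, a change of the independent variable turns P1 into the elliptic equation $u''=6u^2$. They construct it as a power series, whose coefficients solve a sequence of singular linear equations, and prove convergence by inductive estimates. They then deduce the Painlevé property, using paths that make detours around the poles. The shortest later proof of the normal form known to us is Chiba's [1]. He extends P1 to a weighted projective space, identifies the poles with a fixed point of a vector field, and applies Poincaré's linearization theorem, which supplies the convergence. He also derives the Painlevé property from the resulting local first integrals.

We show that there is no convergence problem to solve. In suitable coordinates, both equations are regular at a pole. We match the solutions that have the same data there, and after a rescaling the matching map is the time-one map of a regular system with a small parameter. For the Painlevé property, we smooth the singular term of the classical approximate integral near $y=0$. The new function is not holomorphic, but Gronwall's inequality does not require that, and no path has to be deformed.

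Several ingredients are borrowed. The coordinates of Step 1 below are a variant of Painlevé's [10], and the unsmoothed function $V$ of §3.2 is the classical one (see [6]). Taking $y^{-1/2}$ as independent variable is a device used by Shimomura and by Filipuk and Halburd (see [5]). Rescaling to produce a small parameter is in the spirit of Painlevé's $\alpha$-method. Duistermaat and Joshi [4] patch the reciprocal of the energy with a local function near the poles, an idea related to our smoothing. We have not found the construction in Steps 2 and 3, or Lemma 6, in the literature.

## 2. MAIN RESULTS

The equations to be compared are

$$\frac{d^2y}{dx^2}=6y^2+x \tag{2.1}$$

and

$$\frac{d^2u}{dt^2}=6u^2. \tag{2.2}$$

As in [3], put

$$v_1=-\frac{y'}{y^2},\quad w_1=\frac{y^3}{y'^2},\qquad v=-\frac{u'}{u^2},\quad w=\frac{u^3}{u'^2}. \tag{2.3}$$

The map $(u,u')\mapsto(v,w)$ is a bijection of $(\mathbb C\setminus\{0\})^2$, with $u=1/(v^2w)$ and $u'=-vu^2$. The two equations become

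$$\frac{dv_1}{dx}=\frac2{w_1}-6-xw_1^2v_1^4,\qquad \frac{dw_1}{dx}=\frac{12}{v_1}\Big(w_1-\frac14\Big)+2xw_1^3v_1^3 \tag{2.4}$$

and

$$\frac{dv}{dt}=\frac2w-6,\qquad \frac{dw}{dt}=\frac{12}{v}\Big(w-\frac14\Big). \tag{2.5}$$

Holomorphic solutions of these systems are allowed to have isolated zeros of $v_1$, respectively $v$. Let $\Omega=\mathbb C\setminus(-\infty,0]$. All square roots below are principal values on $\Omega$.

**Proposition 1.** *There is a holomorphic map*

$$\Gamma:(t,v,w)\mapsto(x,v_1,w_1)=(\gamma,\eta,\theta),\qquad \theta=v^2w\,\eta^{-2},$$

*defined on a neighborhood of $\mathbb C\times\{0\}\times\Omega$, which carries trajectories of (2.5) to trajectories of (2.4). For every $x_0\in\mathbb C$ and every $\epsilon\in(0,1/4)$ there is $R\ge1$ such that the polydisk*

$$\Delta(x_0)=\{(t,v,w):\ |t-x_0|<1,\ |v|<R^{-1},\ |w-\tfrac14|<\epsilon\}$$

*has the following properties.*

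*(i) $\Gamma$ is holomorphic on $\Delta(x_0)$, and its expansion in powers of $v$ has the form*

$$\gamma=t+\sum_{j\ge5}\gamma_j(t,w)v^j,\qquad \eta=v+\sum_{j\ge5}\eta_j(t,w)v^j,\qquad \theta=w+\sum_{j\ge4}\theta_j(t,w)v^j. \tag{2.6}$$

*(ii) $\Gamma$ maps $\Delta(x_0)$ biholomorphically onto a neighborhood of $(x_0,0,1/4)$. The inverse carries trajectories of (2.4) to trajectories of (2.5), and $\Gamma^{-1}=\mathrm{Id}+O(v_1^4)$.*

*(iii) If $(v(t),w(t))$ solves (2.5) on a disk $D$ and $(t,v(t),w(t))\in\Delta(x_0)$ for all $t\in D$, then $t\mapsto\gamma(t,v(t),w(t))$ maps $D$ biholomorphically onto its image.*

This contains Proposition 1 of [3], where $\epsilon$ is taken sufficiently small. The proof is in §3.1.

The relation $\theta\eta^2=v^2w$ says that $y=u$. Writing $\eta=v(1+v^4\eta_1)$, with $\eta_1$ holomorphic, and undoing (2.3), we obtain the statement in the original variables.

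**Corollary 2.** *On the set of $(t,u,u')$ with $uu'\neq0$ and $(t,v,w)\in\Delta(x_0)$, the map*

$$x=\gamma(t,v,w),\qquad y=u,\qquad y'=u'\big(1+v^4\eta_1(t,v,w)\big)$$

*is one-to-one and transforms (2.2) into (2.1). If $u$ is a solution of (2.2) for which $(v,w)$ is as in Proposition 1 (iii), then $y(\gamma(t,v(t),w(t)))=u(t)$ defines a solution of (2.1) on the image of $D$.*

**Remark 3.** At a pole $p$ of a solution of (2.1), comparison of the leading terms gives $y\sim(x-p)^{-2}$. Hence $v_1,w_1$ are holomorphic at $p$, with values $0$ and $1/4$. The same holds for (2.2).

**Proposition 4.** *Every local solution of (2.1) extends to a meromorphic function on $\mathbb C$, all of whose poles are double.*

**Remark 5.** It follows that the region of equivalence contains every singularity of every solution. Indeed, by Remark 3 and Proposition 1 (ii), each pole $p$ is the center of a disk on which $(x,v_1,w_1)\in\Gamma(\Delta(p))$. The poles are discrete, so these disks can be chosen locally finite and with disjoint closures. Their complement is then connected, and $y$ is holomorphic on it.

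## 3. PROOFS

Besides Gronwall's inequality, we use two textbook facts about holomorphic systems of differential equations [2, Chapter 1].

**(A)** Suppose the right side depends holomorphically on parameters. The set of initial values and parameters for which the solution exists on $0\le s\le1$ is open. The solution is holomorphic jointly in these data and in $s$, for $s$ near $[0,1]$.

**(B)** If the initial point (including the initial time) ranges over a compact subset of the domain of the system, the solutions exist on disks of a common radius.

### 3.1. Proof of Proposition 1.

*Step 1: Coordinates in which both equations are regular at a pole.* The substitution

$$z=v\sqrt w,\qquad P=\frac1{4w}$$

is a biholomorphism of $\mathbb C\times\Omega$ onto itself, with $v=2z\sqrt P$. Likewise put $z=v_1\sqrt{w_1}$ and $Q=1/(4w_1)$. We use the same letter $z$ on both sides because $\Gamma$ will preserve it; note that $z^2=1/u$, respectively $1/y$. For $z\ne0$, systems (2.5) and (2.4) become

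$$\frac{dt}{dz}=P^{-1/2},\qquad z\frac{dP}{dz}=6(P-1), \tag{3.1}$$

$$\frac{dx}{dz}=Q^{-1/2},\qquad z\frac{dQ}{dz}=6(Q-1)-xz^4. \tag{3.2}$$

System (3.1) has the first integrals

$$k=\frac{P-1}{z^6},\qquad a=t-z\int_0^1\big(1+(P-1)s^6\big)^{-1/2}\,ds. \tag{3.3}$$

Indeed, $k$ is constant by the second equation, and then $t-a=\int_0^z(1+k\zeta^6)^{-1/2}d\zeta$ has derivative $P^{-1/2}$. The function $a(t,z,P)$ is holomorphic on $\mathbb C^2\times\Omega$, since the segment from $1$ to $P$ lies in $\Omega$.

In (3.2), replace $Q$ by the unknown $h$ defined by

$$Q=1+\tfrac12xz^4+\tfrac12z^5+hz^6. \tag{3.4}$$

The second equation in (3.2) reads

$$2xz^4+\tfrac12z^5\frac{dx}{dz}+\tfrac52z^5+6hz^6+z^7\frac{dh}{dz}=2xz^4+3z^5+6hz^6,$$

so (3.2) is equivalent to

$$\frac{dx}{dz}=Q^{-1/2},\qquad \frac{dh}{dz}=\frac{1-Q^{-1/2}}{2z^2}. \tag{3.5}$$

We have $1-Q^{-1/2}=(Q-1)/(Q+\sqrt Q)$, and $z^4$ divides $Q-1$. Thus (3.5) is holomorphic at every point $(z,x,h)$ where $Q\in\Omega$, including all points with $z=0$.

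*Step 2: Construction of $\Gamma$.* We shall match the trajectory of (3.1) having constants $(a,k)$ with the solution of (3.5) having $x(0)=a$, $h(0)=k$. The difficulty is that $k$ is unbounded as $z\to0$ with $P\neq1$ fixed. It disappears when (3.5) is written for $X(s)=x(sz)$ and $H(s)=z^6h(sz)$:

$$\frac{dX}{ds}=z\,\Pi^{-1/2},\qquad \frac{dH}{ds}=z^5\,\frac{1-\Pi^{-1/2}}{2s^2},\qquad X(0)=a(t,z,P),\quad H(0)=P-1, \tag{3.6}$$

where

$$\Pi=1+\tfrac12z^4s^4X+\tfrac12z^5s^5+s^6H .$$

Regard (3.6) as an initial value problem with parameters $(t,z,P)\in\mathbb C^2\times\Omega$. Since $s^4$ divides $\Pi-1$, the right sides are holomorphic in $(s,X,H,z)$ wherever $\Pi\in\Omega$.

For $z=0$ the solution is constant, and $\Pi=1+(P-1)s^6$ stays in $\Omega$ for $0\le s\le1$. By (A), the solution exists on $[0,1]$ and is holomorphic in the parameters on an open set $\mathcal U\supset\{z=0\}$. On $\mathcal U$ we define $\Gamma$, in the coordinates of Step 1, by

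$$(t,z,P)\mapsto(x,z,Q)=\big(X(1),\,z,\,\Pi(1)\big). \tag{3.7}$$

Let $z\to0$. Uniformly in $s\in[0,1]$ and locally uniformly in $(t,P)$, the equation for $H$ gives $H=P-1+O(z^5)$. Hence

$$\Pi=1+(P-1)s^6+O(z^4).$$

Insert this in the equation for $X$ and integrate. By the definition of $a$,

$$x=t+O(z^5),\qquad Q=P+O(z^4).$$

In the original coordinates, $\gamma=x$, $\eta=2z\sqrt Q=v\sqrt Q/\sqrt P$ and $\theta=1/(4Q)$. This gives (2.6), and also $\theta\eta^2=z^2=v^2w$.

*Step 3: $\Gamma$ maps trajectories to trajectories.* Fix $(t_*,z_*,P_*)\in\mathcal U$ with $z_*\ne0$, and let $(a,k)$ be its constants (3.3). Undoing the scaling in (3.6) at this point gives a solution $(x(\zeta),h(\zeta))$ of (3.5), holomorphic near the segment $[0,z_*]$, with $x(0)=a$ and $h(0)=k$.

A nearby point $(t,z,P)$ on the same trajectory of (3.1) has the same constants. Therefore $(x(sz),z^6h(sz))$ solves (3.6) with parameters $(t,z,P)$. By uniqueness, (3.7) sends $(t,z,P)$ to the point with coordinates $(z,x(z),h(z))$. So the image of the trajectory is a trajectory of (3.5), that is, of (2.4). Along it,

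$$\frac{dx}{dt}=\frac{\sqrt P}{\sqrt Q}=\frac v\eta. \tag{3.8}$$

By continuity, (3.8) also holds at the zeros of $v$.

*Step 4: Injectivity.* Fix $x_0$ and $\epsilon<1/4$. By compactness, the closure of $\Delta(x_0)$ lies in the domain of $\Gamma$ once $R$ is large. Together with Step 2, this proves (i). By (2.6) we may increase $R$ so that

$$\|D\Gamma-I\|\le\tfrac12,\qquad |v/\eta-1|\le\tfrac12\qquad\text{on }\Delta(x_0).$$

A holomorphic map $F$ on a convex open set with $\|DF-I\|\le1/2$ satisfies $|F(p)-F(p')|\ge|p-p'|/2$. It is therefore a biholomorphism onto its image. Applied to $t\mapsto\gamma(t,v(t),w(t))$, whose derivative is (3.8), this proves (iii).

Applied to $\Gamma$, which fixes $(x_0,0,1/4)$, it proves the first assertion of (ii). The inverse preserves trajectories because exactly one trajectory passes through each point with $v_1\neq0$. Finally, $\Gamma^{-1}-\mathrm{Id}=O(v^4)=O(v_1^4)$, since $|v|\le\frac32|v_1|$. ∎

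**Note.** The special form of P1 enters only in (3.5). For $y''=6y^2+f(x)$, the substitution $Q=1+\frac12f(x)z^4+\frac12f'(x)z^5+hz^6$ gives

$$\frac{dh}{dz}=f'(x)\,\frac{1-Q^{-1/2}}{2z^2}-\frac{f''(x)}{2z\sqrt Q},$$

which is regular along $z=0$ exactly when $f''\equiv0$. As a check on (3.7), one more term in Step 2 yields

$$\gamma_5=-\frac t4\,w^{5/2}\int_0^1 s^4\big(1+(P-1)s^6\big)^{-3/2}ds=-\frac t{640}-\frac{7t}{352}\Big(w-\frac14\Big)+\cdots,$$

in agreement with the expansion computed in [3].

### 3.2. Proof of Proposition 4.

Fix a function $\phi:\mathbb C\to\mathbb C$, of class $C^1$ in the real sense, with $\phi(y)=1/y$ for $|y|\ge1$. For instance, take $\phi(y)=\bar y(2-|y|^2)$ on the unit disk. Put

$$V=y'^2-4y^3-2xy+\phi(y)\,y'. \tag{3.9}$$

Since $\phi$ is bounded, for $x$ in a bounded set we have

$$|y'|^2\le \mathrm{Const.}\,\big(1+|V|+|y|^3\big). \tag{3.10}$$

**Lemma 6.** *If a solution of (2.1) is holomorphic at each point of a half-open segment $[x_1,x^*)$, then $V$ is bounded on that segment.*

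We prove the lemma in §3.3.

Let $y$ be a solution near some point, and let $B$ be the largest open disk centered there to which $y$ extends meromorphically. Suppose that $B\ne\mathbb C$, and let $x^*\in\partial B$. There are only countably many poles in $B$, so some segment $[x_1,x^*)\subset B$ contains none. Choose $x_n\to x^*$ on this segment so that $y(x_n)$ converges in $\mathbb C\cup\{\infty\}$. By Lemma 6, $V(x_n)$ is bounded.

If the limit is finite, then $y'(x_n)$ is bounded by (3.10). By (B), the germs of $y$ at the points $x_n$ extend holomorphically to disks of a common radius.

If the limit is infinite, then at the points $x_n$, (3.10) gives $y'=O(|y|^{3/2})$, and (3.9) then gives $Q=y'^2/(4y^3)=1+O(y^{-2})$. So for large $n$ the coordinates of Step 1 are defined, with $z^2=1/y\to0$ and $Q=1+O(z^4)$. Substituting $y'^2=4Qz^{-6}$, $y'/y=-2\sqrt Q/z$ and (3.4) into (3.9), we find

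$$V=4h+\frac{2(1-\sqrt Q)}{z}=4h+O(z^3).$$

Thus $h(x_n)$ is bounded. With $x$ as independent variable, (3.5) reads

$$\frac{dz}{dx}=\sqrt Q,\qquad \frac{dh}{dx}=\frac{\sqrt Q-1}{2z^2},$$

and this system is holomorphic near $\{z=0\}$. By (B), the germs of $z$ at the points $x_n$ extend holomorphically to disks of a common radius. On these disks $y=z^{-2}$ is meromorphic.

In both cases the disk around $x_n$ contains $x^*$ for large $n$, and its intersection with $B$ is connected. So $y$ extends meromorphically across $x^*$. Since $x^*\in\partial B$ was arbitrary and $\partial B$ is compact, $y$ extends to a larger disk, a contradiction. Hence $B=\mathbb C$. The poles are double by Remark 3. ∎

### 3.3. Proof of Lemma 6.

Let $\sigma$ be arclength on the segment. We show that

$$\Big|\frac{dV}{d\sigma}\Big|\le\mathrm{Const.}\,(1+|V|), \tag{3.11}$$

with a constant depending only on $\phi$ and the segment. By (2.1),

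$$\big(y'^2-4y^3-2xy\big)'=-2y.$$

At points where $|y|\le1$, it follows that

$$\Big|\frac{dV}{d\sigma}\Big|\le2|y|+|\phi(y)|\,|6y^2+x|+\|D\phi(y)\|\,|y'|^2,$$

and (3.10) gives (3.11).

At points where $|y|>1$ we have $\phi(y)=1/y$. Eliminating $y'^2$ by (3.9), we get

$$V'=-2y+\frac{6y^2+x}{y}-\frac{y'^2}{y^2}=-\frac V{y^2}-\frac xy+\frac{y'}{y^3}.$$

Here $|y'/y^3|\le1+|y'|^2/|y|^6$, so (3.10) again gives (3.11).

The segment has finite length, so $V$ is bounded on it by Gronwall's inequality. ∎
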